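\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\MI}{\textnormal{\textsc{MinInf}}}
\newcommand{\MIN}{\textnormal{\textsc{MinInfNode}}}
\newcommand{\WMI}{\textnormal{\textsc{Worst-Case MinInf}}}
\newcommand{\prox}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\eps}{\varepsilon}

\title{Containing Probabilistic Propagation in Graphs by Deleting Edges\\ Is Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An epidemic on a contact network is commonly modeled by a probabilistic graph, in which every edge transmits independently with a given probability. In \MI{}, we are given a source and a budget, and must delete edges within the budget so as to minimize the expected number of vertices that the source infects. When transmission is certain, a constant-factor bicriteria approximation has been known since 2005. When it is random, constant or logarithmic guarantees are known only for restricted graphs, and whether they extend to all graphs has been open.

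We show that they do not. Fix any transmission probability $p\in(0,1)$ and any $\eps>0$. Under the Exponential Time Hypothesis, no polynomial-time algorithm comes within a factor $n^{1-\eps}$ of the optimal number of infections, even if it may exceed the budget by a factor $n^{c/\log\log n}$. Assuming only $\mathsf P\ne\mathsf{NP}$, no constant increase in the budget suffices. These bounds hold for undirected graphs with unit costs, and for deleting vertices as well as edges. The proof treats connection probabilities as distances, and uses parallel copies of a graph to make a constant gap for distances composable.

We also give an algorithm that exceeds the budget by a factor $O(\ell)$ and the optimum by a factor $O(n/\ell)$, and we show that its linear program has a polynomial integrality gap. When the source is unknown, we approximate the worst-case outbreak within a constant, exceeding the budget by a factor linear in the optimal value.
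\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about containing a contagion by removing links from the network on which it spreads. The network is a \emph{probabilistic graph}: each edge $e$ is \emph{active} with probability $p_e$, independently of the others, and a contagion infects the vertices joined to its source by active edges. This describes the final state of a discrete-time SIR epidemic~\cite{newman}, and of the independent cascade model of information spread~\cite{kkt}.

For vertices $u$ and $v$ of a graph $G$ on $n$ vertices, let $\prox_G(u,v)$ be the probability that an active path joins them. Following Bhaskara et al.~\cite{bhaskara}, we call this their \emph{proximity}. The expected size of an outbreak that starts at $s$ is
\[
\sigma_G(s):=\sum_{v}\prox_G(s,v).
\]
The problem \MI{} asks for a set $F$ of edges, of cost at most a budget $b$, that minimizes $\sigma_{G-F}(s)$. It models social distancing. The variant \MIN{}, in which vertices are deleted, models vaccination. Both are $\mathsf{NP}$-hard even when every $p_e$ equals $1$, so the standard goal is an \emph{$(\alpha,\beta)$-approximation}: a solution of cost at most $\alpha b$ whose value is at most $\beta$ times the optimum for budget $b$.

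When every $p_e$ equals $1$, a $(2,2)$-approximation is known~\cite{hkps,eubank}. For random transmission, Babay, Dinitz, Srinivasan, Tsepenekas and Vullikanti~\cite{babay} gave an $(O(1),O(1))$-approximation when the minimum cut is large, and an $(O(\log n),O(1))$-approximation when the expected number of active paths is polynomial. For arbitrary graphs they obtained $(O(n^{2/3}),O(n^{2/3}))$, and the approximability of the general problem was left open. To our knowledge, nothing proved since excludes even an $(O(\log n),O(1))$-approximation.

\subsection{Our Results}

Our main result is that \MI{} and \MIN{} have no constant or polylogarithmic bicriteria approximation. It holds in the most basic setting, where all costs are $1$ and all edges have the same constant probability.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
Fix $p\in(0,1)$ and $\eps>0$. Under the Exponential Time Hypothesis, there is $c>0$ such that neither \MI{} nor \MIN{} has a polynomial-time $(n^{c/\log\log n},\,n^{1-\eps})$-approximation, even with unit costs and $p_e=p$ for all $e$.
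\end{theorem}

Deleting nothing is a $(1,n)$-approximation. So an almost polynomial increase in the budget buys almost no improvement over the trivial guarantee.

One step of the proof resembles the way Bhaskara et al.~\cite{bhaskara} handle proximity in their study of edge \emph{additions}. They use the facts that $-\log\prox_G$ is a metric and that a family of paths can be split at a common vertex much as one path can (their Splitting Lemma). In particular, if edges are subdivided until each is very unlikely to be traversed, this metric is close to a shortest-path metric, and hardness for distances transfers to proximities.

We begin with a distance problem that has a constant gap, and our contribution is to make the transfer repeatable. The obstacle is that distances multiply when a graph is composed with itself, so that probabilities fall doubly exponentially. However, proximity can be restored in a way that distance cannot: many parallel copies of a graph turn a small proximity into a constant one. We design a gadget whose gap survives this restoration. After $k$ compositions, an instance of size $N$ has grown to size $N^{O(k)}$, and the gap in the budget has grown to $2^{\Omega(k)}$.

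Next, we show that the exponent $1-\eps$ is essentially the right one, and we improve the guarantee for arbitrary graphs from $n^{2/3}$ to $\sqrt n$.

\begin{theorem}[Informal version of Theorems~\ref{thm:alg} and~\ref{thm:gap}]
For every $\ell$, \MI{} has an $(O(\ell),O(n/\ell))$-approximation, obtained by rounding the natural linear program. For some $c>0$, no rounding of that program achieves $(n^c,n^{1-\eps})$.
\end{theorem}

We do not determine the exact threshold. The least $\alpha$ that permits an $(\alpha,\alpha)$-approximation for \MI{} lies between $n^{c/\log\log n}$ and $O(\sqrt n)$.

\paragraph{Extensions.}
In Section~\ref{sec:general} the source is unknown, and we minimize the largest expected outbreak. If the optimal value is $\chi^*$, we give an $(O(\chi^*),O(1))$-approximation. The analysis splits paths at the boundary of a ball. We also extend Theorem~\ref{thm:informal} to this objective.

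\subsection{Related work}

Kimura, Saito and Motoda~\cite{kimura} proposed greedy heuristics for blocking edges, including for a worst-case source. Under linear thresholds the edge-deletion objective is supermodular~\cite{khalil}, but under independent cascades it is not, and vertex blocking is hard to approximate with an exact budget~\cite{xie}. The linear program of Section~\ref{sec:alg}, and the idea of solving it on samples, come from Sambaturu et al.~\cite{sambaturu} and Babay et al.~\cite{babay}.

The closest lower bounds concern distances. Baier et al.~\cite{baier} proved constant-factor hardness of length-bounded cut by a reduction from vertex cover, and the block in Section~\ref{sec:warmup} is a variant of that idea. Lee~\cite{lee} ruled out every constant factor for length-bounded cut and for shortest-path interdiction, assuming the Unique Games Conjecture. Amplifying connection probabilities by series and parallel composition goes back to Moore and Shannon~\cite{moore}. Amplifying a gap by composing an instance with itself is also classical, as in the hardness of longest path~\cite{kmr}.

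\section{Preliminaries}\label{sec:prelim}

All graphs are undirected. A \emph{realization} of a probabilistic graph $G=(V,E,\{p_e\})$ is the random subgraph formed by its active edges. We write $G-D$ for $G$ with the edges and vertices in $D$ removed.

\begin{center}
\begin{tabular}{@{}lp{0.76\textwidth}@{}}
\multicolumn{2}{@{}l}{\MI{}}\\[3pt]
\textbf{Input:} & A probabilistic graph $G$, edge costs $c_e\ge0$, a source $s$, and a budget $b$.\\
\textbf{Question:} & Find $F\subseteq E$ of cost at most $b$ that minimizes $\sigma_{G-F}(s)$.
\end{tabular}
\end{center}

In \MIN{}, the costs are on the vertices, and any vertex except $s$ may be deleted.

We will also use fractional deletions. Given lengths $x:E\to[0,1]$, let $\dist_x(u,v)$ be the least $x$-length of an active path from $u$ to $v$, or $\infty$ if there is none. Define
\[
\psi(x):=\E\sum_{v\in V}\max\{0,\,1-\dist_x(s,v)\}.
\]
If $x$ is the indicator of $F$, then $\psi(x)=\sigma_{G-F}(s)$.

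For a set $R$ of paths, $\Pr[R]$ denotes the probability that some path in $R$ is active. Harris's inequality gives $\prox_G(u,v)\ge\prox_G(u,w)\,\prox_G(w,v)$, which is the triangle inequality for $-\log\prox_G$. The next lemma is a partial converse, and follows from the van den Berg--Kesten inequality~\cite{bk}.

\begin{lemma}[Splitting Lemma~\cite{bhaskara}]\label{lem:split}
Let $R$ be a set of simple paths from $u$ to $v$ that all visit $w$. Let $R_1$ consist of their segments from $u$ to $w$, and $R_2$ of their segments from $w$ to $v$. Then $\Pr[R]\le\Pr[R_1]\Pr[R_2]$.
\end{lemma}

A \emph{two-terminal graph} $X$ is a multigraph with two distinguished vertices. A \emph{crossing} is a simple path between them, and $\prox(X)$ is their proximity. Suppose $X$ is built from a two-terminal graph $H$ by replacing each edge $e$ with a two-terminal graph $X_e$. Then every crossing of $X$ follows a crossing $Q$ of $H$, and consists of one crossing of $X_e$ for each $e\in Q$. For each $Q$, the triangle inequality gives
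\begin{equation}\label{eq:lower}
\prox(X)\ge\prod_{e\in Q}\prox(X_e).
\end{equation}
Conversely, fix a set $R_e$ of crossings of $X_e$ for each $e\in Q$, and let $R$ be the set of their concatenations. Splitting at the vertices of $Q$ gives
\begin{equation}\label{eq:upper}
\Pr[R]\le\prod_{e\in Q}\Pr[R_e].
\end{equation}
Since the graphs $X_e$ share no edges, both bounds also follow directly from independence.

We end this section with a simple gadget, which acts as an unlikely edge that cannot be deleted. The proof is in Appendix~\ref{app:wire}.

\begin{lemma}[Wires]\label{lem:wire}
Fix $p\in(0,1)$, and give every edge probability $p$. For any $q\in(0,1]$ and integer $W\ge1$, we can construct a two-terminal graph $Y$ with $O(W\log(2W/q))$ edges such that $\prox(Y)\le q$, and $\prox(Y-F)\ge q/4$ whenever $|F|\le W$.
\end{lemma}

\section{An Almost Polynomial Lower Bound for \MI{}}\label{sec:lower}

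The Exponential Time Hypothesis (ETH) implies that \textsc{3Sat} on $\nu$ variables cannot be solved in time $2^{o(\nu)}$~\cite{ip}.

\begin{theorem}\label{thm:main}
Fix $p,\eps\in(0,1)$. Consider \MI{} or \MIN{} on simple graphs with unit costs and $p_e=p$ for all $e$. There is no polynomial-time $(\alpha,n^{1-\eps})$-approximation in any of the following cases:
\begin{enumerate}
\item[(i)] $\alpha$ is a constant, unless $\mathsf P=\mathsf{NP}$;
\item[(ii)] $\alpha=2^{(\log n)^{1-\eps}}$, unless $\mathsf{NP}\subseteq\mathsf{DTIME}(2^{\operatorname{polylog}n})$;
\item[(iii)] $\alpha=n^{c/\log\log n}$ for a suitable $c=c(p,\eps)>0$, unless ETH fails.
\end{enumerate}
\end{theorem}

\paragraph{Remark.} The reduction is deterministic. The same proof rules out randomized algorithms under the randomized forms of the three assumptions.

\subsection{Warm-up: A Constant Gap for Distances}\label{sec:warmup}

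We reduce from vertex cover in tripartite graphs.

\begin{lemma}\label{lem:vc}
There are a constant $\gamma\in(0,1]$ and a polynomial-time map from \textsc{3Sat} formulas to pairs $(\Gamma,B)$, where $\Gamma$ is a graph with a given tripartition and $1\le B\le|V(\Gamma)|$, with the following property. If the formula is satisfiable, then $\Gamma$ has a vertex cover of size at most $B$. Otherwise it has none of size at most $(1+\gamma)B$.
\end{lemma}

\begin{proof}
By~\cite{py,almss}, there are constants $\Delta$ and $\gamma_0>0$ for which such a map exists to pairs $(\Gamma_0,B_0)$, with gap $1+\gamma_0$ and with $\Gamma_0$ of maximum degree $\Delta$. We may assume that $|E(\Gamma_0)|\le\Delta B_0$, as otherwise the answer is evident and we output a fixed instance. Subdivide every edge twice. The result is tripartite, and its minimum cover is larger by exactly $|E(\Gamma_0)|$~\cite{poljak}. Take $B=B_0+|E(\Gamma_0)|\le(\Delta+1)B_0$ and $\gamma=\min\{1,\gamma_0/(\Delta+1)\}$.
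\end{proof}

For the construction, fix any graph $\Gamma$ with parts $V_1,V_2,V_3$, any real $B\in[1,|V(\Gamma)|]$, and any $\gamma\in(0,1]$. A vertex cover is \emph{small} if its size is at most $(1+\gamma)B$. A \emph{fractional cover} is a map $y:V(\Gamma)\to[0,1]$ with $y_u+y_v\ge1$ for every edge $uv$, and its size is $\sum_vy_v$.

We first encode $\Gamma$ in a two-terminal graph called the \emph{block}. It has terminals $s$ and $t$, one vertex for each $u\in V_1$ and each $w\in V_3$, and two vertices $v^-,v^+$ for each $v\in V_2$. We give $s,u,v^-,v^+,w,t$ the \emph{heights} $0,1,2,3,4,5$, respectively. These vertices are joined by the following internally disjoint \emph{links}.
\begin{itemize}
\item The \emph{contacts} are the edges $su$, $v^-v^+$ and $wt$. There is one for each vertex of $\Gamma$.
\item There is an edge $uv^-$ for each $uv\in E(\Gamma)$, and an edge $v^+w$ for each $vw\in E(\Gamma)$.
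\item The \emph{detours} are a three-edge path from $s$ to each $v^-$, a three-edge path from each $v^+$ to $t$, and a four-edge path from $u$ to $w$ for each $uw\in E(\Gamma)$.
\item The \emph{bypass} is a seven-edge path from $s$ to $t$.
\end{itemize}

\begin{claim}\label{claim:block}
Every crossing of the block has at least five edges. A crossing with at most six edges contains the contacts of both ends of some edge of $\Gamma$. Conversely, for each edge of $\Gamma$ there is a six-edge crossing whose only contacts are those of its ends.
\end{claim}

\begin{proof}
Charge each link on a crossing its number of edges minus the height it gains. The crossing has five edges plus the total charge. Upward, a single edge is charged $0$, a detour $1$, and the bypass $2$. Downward, every link is charged at least $2$. So a crossing with at most six edges only ascends, avoids the bypass, and uses at most one detour. Writing $\Rightarrow$ for a detour, the possibilities are
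\[
s\,u\,v^-v^+w\,t,\qquad s\,u\,v^-v^+\!\Rightarrow t,\qquad s\Rightarrow v^-v^+w\,t,\qquad s\,u\Rightarrow w\,t.
\]
Each contains the contacts of an edge of $\Gamma$. The last three give the converse.
\end{proof}

Thus it is hard to decide how many contacts must be deleted to raise the distance between the terminals to $7$. Later, a deleted contact will not vanish. It will only become unlikely, which corresponds to a finite delay. For composition to work, the gap in distance that we produce must exceed the delay that we consume. A single block fails this test, since it needs a delay of $2$ to produce a gap of $1$. We fix this by placing blocks in series. Let
\[
m=\lceil12/\gamma\rceil,\qquad L=7m-3,
\]
and let the \emph{skeleton} $H$ consist of $m$ blocks in series. It turns a delay of $2$ into a gap of $3$.

\begin{lemma}\label{lem:skeleton}
The skeleton has the following properties.
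\begin{enumerate}
\item[(a)] Let $y$ be a fractional cover, and give each contact the $y$-value of its vertex. Let $Q$ be a crossing of $H$, and let $J$ be a set of contacts on $Q$. If the contacts of $Q$ outside $J$ have total value less than $1$, then $|Q|+2|J|\ge L+3$.
\item[(b)] Let $R$ be a set of at most $(1+\gamma/2)mB$ contacts that does not form a small cover in any block. Then some crossing of $H$ avoids $R$ and has at most $L$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show that each block contributes at least $7$ to $|Q|+2|J|$. If the block contains a member of $J$, it contributes at least $5+2$. Otherwise the contacts that $Q$ uses in it have total value less than $1$. They cannot include both ends of an edge of $\Gamma$, so $Q$ has at least seven edges there by Claim~\ref{claim:block}.

(b) The number of blocks that contain more than $(1+\gamma)B$ members of $R$ is at most
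\[
\frac{1+\gamma/2}{1+\gamma}\,m\le m-\frac{\gamma m}{4}\le m-3.
\]
In each of the other blocks, $R$ is not a cover, so a six-edge crossing avoids it. Use these crossings in three blocks and the bypass in the rest.
\end{proof}

We would now like to replace every contact by a copy of $H$, and to repeat. With distances, $k$ rounds give crossings of length $L^k$, whose probabilities are far too small to affect an outbreak of polynomial size. We therefore return to constant proximity after every round.

\subsection{Amplifying the Gap: Proof of Theorem~\ref{thm:main}}\label{sec:amplify}

From now on, every edge has probability $p$. Let $h=|V(H)|$, and let $\rho$ be the least integer with $(1-p)^\rho\le1/2$. Choose integers $k\ge1$ and
\begin{equation}\label{eq:Lambda}
\Lambda\ge\frac{21}{\gamma}(16h)^{7m}.
\end{equation}
Set $q=1/\Lambda$ and $M=\lceil(6/\gamma)(8\Lambda)^L\rceil$, and for $0\le i\le k$ set
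\[
B_i=\rho\,(MmB)^i,\qquad T_i=\bigl((1+\gamma/4)MmB\bigr)^i.
\]
A \emph{wire} is a copy of the graph in Lemma~\ref{lem:wire}, for this $q$ and for $W=\lceil T_k\rceil$.

We define two-terminal graphs $X_0,\dots,X_k$. The graph $X_0$ consists of $\rho$ parallel edges. We obtain $X_{i+1}$ in three steps:
\begin{enumerate}
\item take $M$ copies of $H$ in parallel;
\item replace each edge that is not a contact by a wire;
\item replace each contact by a wire in series with a copy of $X_i$.
\end{enumerate}
The quantities $M$, $m$, $B$ and $|E(H)|$ are all $\Lambda^{O(1)}$. Hence $W$ and $|E(X_k)|$ are $\Lambda^{O(k)}$, with constants that depend only on $p$ and $\gamma$.

The next two lemmas show that $X_i$ behaves like a single contact. It can be switched off at cost $B_i$ if $\Gamma$ has a cover of size $B$, and it stays on below cost $T_i$ if $\Gamma$ has no small cover.

\begin{lemma}\label{lem:off}
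Let $y$ be a fractional cover of size at most $B$. For each $i\le k$ there are lengths $x_i:E(X_i)\to[0,1]$, of total at most $B_i$, such that $X_i$ has an active crossing of length less than $1$ with probability at most $q^2$. If $y$ is integral, so is $x_i$.
\end{lemma}

\begin{proof}
Let $x_0$ be $1$ on every edge. Given $x_i$, let $x_{i+1}$ be $0$ on the new wires. On the copy of $X_i$ at a contact of value $y_v$, let it be $y_vx_i$. The total is at most $MmB\cdot B_i=B_{i+1}$, and integrality is preserved.

Consider an active crossing of $X_{i+1}$ of length less than $1$. It follows a crossing $Q$ of one of the $M$ skeletons. Let $J$ be the set of contacts on $Q$ whose copy of $X_i$ it crosses with $x_i$-length less than $1$. Every other contact on $Q$ adds at least its value to the length. So Lemma~\ref{lem:skeleton}(a) gives $|Q|+2|J|\ge7m$.

Fix $Q$ and $J$. By~\eqref{eq:upper} and induction, the probability that such a crossing exists is at most $q^{|Q|}q^{2|J|}\le q^{\max\{|Q|,7m\}}$. One skeleton has at most $(2h)^r$ pairs $(Q,J)$ with $|Q|=r$. Since $2hq\le1/2$, the total over one skeleton is at most
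\[
\sum_{r\le7m}(2h)^rq^{7m}+\sum_{r>7m}(2hq)^r\le3(2hq)^{7m}.
\]
Finally, $M\le(7/\gamma)(8/q)^L$ and $7m=L+3$. By~\eqref{eq:Lambda}, the total over all skeletons is at most
\[
3M(2hq)^{7m}\le\frac{21}{\gamma}(16h)^{7m}q^3\le q^2.\qedhere
\]
\end{proof}

Now let $F\subseteq E(X_k)$. A copy of $X_i$ inside $X_k$ is \emph{broken} if it contains at least $T_i$ edges of $F$. A contact is broken if its copy is. We say that $F$ \emph{exposes a cover} if the broken contacts of some block, at some level of the construction, form a small cover of $\Gamma$. This can be checked in time polynomial in the size of $X_k$.

\begin{lemma}\label{lem:on}
Suppose that $|F|\le W$ and that $F$ exposes no cover. Then every unbroken copy $X$ of any $X_i$ satisfies $\prox(X-F)\ge1/2$.
\end{lemma}

\begin{proof}
We use induction on $i$. Since $T_0=1$, an unbroken copy of $X_0$ is intact, and the choice of $\rho$ gives the bound.

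Let $X$ be an unbroken copy of $X_{i+1}$. Its $M$ skeletons together have fewer than $T_{i+1}/T_i=(1+\gamma/4)MmB$ broken contacts. Call a skeleton \emph{good} if it has at most $(1+\gamma/2)mB$ of them. The number of good skeletons is at least
\[
\Bigl(1-\frac{1+\gamma/4}{1+\gamma/2}\Bigr)M\ge\frac{\gamma M}{6}\ge(8/q)^L.
\]
By Lemma~\ref{lem:skeleton}(b), each good skeleton has a crossing with at most $L$ edges and no broken contact. After $F$ is deleted, each wire on it has proximity at least $q/4$, and each copy of $X_i$ on it has proximity at least $1/2$. By~\eqref{eq:lower}, the skeleton connects the terminals with probability at least $(q/8)^L$. The skeletons are independent, so $\prox(X-F)\ge1-1/e\ge1/2$.
\end{proof}

\subsubsection{From Two Terminals to an Outbreak}

It remains to turn the gap in proximity into a gap in outbreak size, and to allow vertex deletions.

\begin{proposition}\label{prop:instance}
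Fix $p,\eps\in(0,1)$ and $\gamma\in(0,1]$. There are integers $A$ and $\Lambda_0$ for which the following holds. Given $\Gamma$, $B$, $k$, and an integer $\Lambda\ge\Lambda_0$ satisfying~\eqref{eq:Lambda}, let $Z=\Lambda^{2Ak}$. Then $Z^{\eps/2}>16$. In time $Z^{O(1)}$ we can construct a simple graph $G$ with $Z\le n\le2Z$, a source $s$, and numbers $b,T$ with
\[
\frac Tb=\frac{(1+\gamma/4)^k}{\rho Ak},
\]
such that the following hold when all edges have probability $p$.
\begin{enumerate}
\item[(a)] If $\Gamma$ has a fractional cover of size at most $B$, then some $x$ of total at most $b$ has $\psi(x)\le2Z^{\eps/4}$. If the cover is integral, $x$ is the indicator of a set of edges not incident to $s$.
\item[(b)] Let $D$ be a set of fewer than $T$ edges and vertices, with $s\notin D$. Then either $\sigma_{G-D}(s)\ge Z^{1-\eps/4}/4$, or a small cover of $\Gamma$ can be computed from $D$ in polynomial time.
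\end{enumerate}
\end{proposition}

\begin{proof}
\underline{\textbf{Instance:}} Let $j=Ak$, and let $X$ consist of $j$ copies of $X_k$ in series. Put $b=jB_k$ and $T=T_k$. Let $C=4(|E(X)|+W)+C_0$, where $C_0=C_0(p)$ is chosen so that $z^3(1-p^2)^{z/2}\le1/2$ for all $z\ge C_0$.

Replace the last terminal of $X$ by a clique on $Z$ vertices, called the \emph{target}. Replace every other vertex by a clique on $C$ vertices. Each edge of $X$ becomes an edge between the corresponding cliques, and we choose these edges to form a matching. The source $s$ is an unmatched vertex in the clique of the first terminal.

The number $N$ of vertices outside the target is at most $C|V(X)|\le j^2\Lambda^{c_1k}$, where $c_1$ depends only on $p$ and $\gamma$. Take $A=\lceil2(c_1+1)/\eps\rceil$. Take $\Lambda_0$ so large that, for all $k\ge1$, we have $j^2\le\Lambda^k$, $2^j\le Z^{\eps/4}$ and $Z^{\eps/2}>16$. Then $C\le N\le\Lambda^{(c_1+1)k}\le Z^{\eps/4}$. In particular, the target is large enough for the matching, and $Z\le n\le2Z$.

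\medskip\noindent
\underline{\textbf{YES-case:}} We prove (a). Use the lengths $x_k$ of Lemma~\ref{lem:off} on each copy of $X_k$, and length $0$ inside the cliques. The total is at most $b$. If a target vertex is at distance less than $1$ from $s$, then each of the $j$ copies has an active crossing of length less than $1$. This has probability at most $q^{2j}=1/Z$. Hence $\psi(x)\le N+1\le2Z^{\eps/4}$.

\medskip\noindent
\underline{\textbf{NO-case:}} We prove (b). Let $F$ be the set of edges of $X$ that lie in $D$ or have an endpoint in $D$. These edges form a matching in $G$, so $|F|\le|D|<T_k\le W$. If $F$ exposes a cover in some copy of $X_k$, we output that cover. Otherwise Lemma~\ref{lem:on} applies to all $j$ copies, none of which is broken, and $\prox(X-F)\ge2^{-j}$.

Consider a clique on $z\ge C$ vertices. Any two of its surviving vertices are joined by at least $z-2-W\ge z/2$ edge-disjoint surviving paths with two edges. So its surviving vertices are disconnected in a realization with probability at most $z^2(1-p^2)^{z/2}\le1/(2C)$. There are at most $C$ cliques. Thus all of them are connected with probability at least $1/2$, independently of the edges of $X$. If this happens and $X-F$ has an active crossing, then $s$ infects all surviving target vertices, of which there are at least $Z/2$. Therefore
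\[
\sigma_{G-D}(s)\ge\frac12\cdot2^{-j}\cdot\frac Z2\ge\frac{Z^{1-\eps/4}}4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a \textsc{3Sat} formula on $\nu$ variables, without repeated clauses, and compute $(\Gamma,B)$ by Lemma~\ref{lem:vc}. Apply Proposition~\ref{prop:instance} with the least admissible $\Lambda\ge\nu$. Then $\log\Lambda=\Theta(\log\nu)$, and for large $k$,
\[
\log n=\Theta(k\log\nu),\qquad\log(T/b)=\Omega(k).
\]
Suppose that $\alpha<T/b$. Run an $(\alpha,n^{1-\eps})$-approximation with budget $b$, and let $D$ be its output, so that $|D|<T$.

If the formula is satisfiable, the optimum is at most $2Z^{\eps/4}$ by part (a). For \MIN{}, this follows by deleting one endpoint of each chosen edge. Since $Z^{\eps/2}>16$,
\[
\sigma_{G-D}(s)\le(2Z)^{1-\eps}\cdot2Z^{\eps/4}\le4Z^{1-3\eps/4}<Z^{1-\eps/4}/4.
\]
By part (b), $D$ yields a small cover. If the formula is unsatisfiable, no small cover exists. So we decide satisfiability in time $2^{O(k\log\nu)}$, and it remains to choose $k$ with $\alpha<T/b$.

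For (i), a large constant $k$ suffices. For (ii), take $k=\lceil(\log\nu)^{2/\eps}\rceil$. Then $\log n=O(k^{1+\eps/2})$, so $\log\alpha=o(k)$, and the running time is quasi-polynomial. For (iii), take $k=\lceil\sqrt\nu\,\rceil$. Then $\log\log n=\Theta(\log\nu)$, so $\log\alpha=O(ck)$, which is less than $\log(T/b)$ for small $c$. The running time is $2^{o(\nu)}$.
\end{proof}

\section{A Polynomial Approximation for \MI{}}\label{sec:alg}

We now allow arbitrary costs and probabilities. The natural relaxation of \MI{} is
\begin{equation}\label{eq:lp}
\min\Bigl\{\psi(x)\;:\;x\in[0,1]^E,\ \sum_ec_ex_e\le b\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:alg}
For every integer $1\le\ell\le n$, a randomized polynomial-time algorithm gives a $(2\ell,\,8n/\ell)$-approximation for \MI{} with probability at least $1-1/n$.
\end{theorem}

We solve~\eqref{eq:lp} with the expectation replaced by an average over sampled realizations. This is a linear program of polynomial size. For each sample, it has labels $d_v\le1$ with $d_s=0$ and $|d_u-d_v|\le x_{uv}$ on active edges, and that sample contributes $\sum_v(1-d_v)$.

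\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
\textbf{Algorithm 1}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Sample $S=\lceil16n(|E|+4\ln2n)\rceil$ realizations of $G$.
\item Solve the sampled form of~\eqref{eq:lp}. Let $x$ be the solution and $\lambda$ its value.
\item Return $F=\{e:x_e\ge1/(2\ell)\}$.
\end{enumerate}
\end{minipage}}
\end{center}

Let $\Ball_F(u,r)$ be the set of vertices joined to $u$ by an active path in $G-F$ with at most $r$ edges. The following standard bound is proved in Appendix~\ref{app:sample}.

\begin{lemma}\label{lem:sample}
With probability at least $1-1/n$, for all $F$, $u$ and $r$, the sample average of $|\Ball_F(u,r)|$ is within a factor $2$ of its expectation.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Assume the event in Lemma~\ref{lem:sample}. The indicator of an optimal solution is feasible, so $\lambda\le2\,\mathrm{OPT}$. The output $F$ costs at most $2\ell b$. In any sample, each vertex of $\Ball_F(s,\ell)$ has $x$-distance less than $1/2$ from $s$, so it contributes more than $1/2$ to the objective. The sample average of $|\Ball_F(s,\ell)|$ is therefore at most $2\lambda$, and
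\begin{equation}\label{eq:ball}
\E|\Ball_F(s,\ell)|\le4\lambda.
\end{equation}
In every realization, either the ball is the whole outbreak or it has more than $\ell$ vertices. So the outbreak is at most $n/\ell$ times as large as the ball, and $\sigma_{G-F}(s)\le8(n/\ell)\,\mathrm{OPT}$.
\end{proof}

A polynomial loss is unavoidable for this relaxation, with no complexity assumption. To see this, we run our construction on a graph of constant size.

\begin{theorem}\label{thm:gap}
Fix $p,\eps\in(0,1)$. There are $c>0$ and arbitrarily large instances, with unit costs and $p_e=p$, in which every set $F$ of at most $n^cb$ edges leaves $\sigma_{G-F}(s)$ at least $n^{1-\eps}$ times the value of~\eqref{eq:lp}.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a triangle, with $B=3/2$ and $\gamma=1/4$. It has a fractional cover of size $B$ and no small cover. Apply Proposition~\ref{prop:instance} with a fixed $\Lambda$ and growing $k$. Then $\log n=\Theta(k)$, so $T/b>n^c$ for some $c>0$ and all large $k$. By parts (a) and (b), the ratio of the two values is at least $Z^{1-\eps/2}/8\ge(2Z)^{1-\eps}\ge n^{1-\eps}$.
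\end{proof}

\section{Generalizing our Results}\label{sec:general}

The source of an outbreak is often unknown. In \WMI{}, we delete edges within the budget so as to minimize $\max_u\sigma_{G-F}(u)$. Let $\chi^*$ be the optimal value. When every $p_e$ equals $1$, this asks for small components, and a budget factor $O(\log\chi^*)$ suffices~\cite{leesep}. For arbitrary probabilities we prove the following.

\begin{theorem}\label{thm:worst}
A randomized polynomial-time algorithm gives a $(36\chi^*,16)$-approximation for \WMI{} with probability at least $1-1/n$.
\end{theorem}

Inequality~\eqref{eq:ball} controls only a ball. Now we can control the balls around all vertices at once, and splitting paths at their boundaries will control whole outbreaks. We need a version of Lemma~\ref{lem:split} for shortest paths. This version and the way we use it are familiar in percolation theory~\cite{hammersley,kn}. Let $\partial_F(u,r)=\Ball_F(u,r)\setminus\Ball_F(u,r-1)$.

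\begin{lemma}\label{lem:geodesic}
For all $F$, $u$ and $r\ge1$,
\[
\sigma_{G-F}(u)\le\E|\Ball_F(u,r)|+\E|\partial_F(u,r)|\cdot\max_w\sigma_{G-F}(w).
\]
\end{lemma}

\begin{proof}
By breadth-first search from $u$ in $G-F$, reveal exactly the edges that meet $\Ball_F(u,r-1)$. This determines $\partial_F(u,r)$, and the other edges remain independent with their original probabilities. If $v$ is infected and lies outside $\Ball_F(u,r)$, a shortest active path to $v$ visits some $w\in\partial_F(u,r)$ and afterwards uses only unrevealed edges. Given the revealed edges, the expected number of vertices that $w$ reaches through unrevealed edges is at most $\sigma_{G-F}(w)$. Sum over $w$ and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Modify Algorithm~1 so that the linear program minimizes the maximum, over all sources, of the sampled objective. On the event in Lemma~\ref{lem:sample}, its value satisfies $1\le\lambda\le2\chi^*$. Round with $\ell=\lceil8\lambda\rceil\le18\chi^*$. The cost is at most $36\chi^*b$, and~\eqref{eq:ball} holds for every source $u$.

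The sets $\partial_F(u,1),\dots,\partial_F(u,\ell)$ are disjoint subsets of $\Ball_F(u,\ell)$. So for each $u$, some $r\le\ell$ has $\E|\partial_F(u,r)|\le4\lambda/\ell\le1/2$. Write $\chi=\max_u\sigma_{G-F}(u)$. Lemma~\ref{lem:geodesic} gives $\chi\le4\lambda+\chi/2$, and hence $\chi\le8\lambda\le16\chi^*$.
\end{proof}

Finally, the factor $O(\chi^*)$ cannot be replaced by a polylogarithmic one.

\begin{theorem}
Fix $p\in(0,1)$ and $\eps\in(0,1/2)$. Theorem~\ref{thm:main} also holds for \WMI{}, with $n^{1/2-\eps}$ in place of $n^{1-\eps}$.
\end{theorem}

\begin{proof}
Take $Z$ copies of the graph in Proposition~\ref{prop:instance}, identify their sources, and use budget $Zb$. The new graph has $n\le2Z^2$ vertices.

If $\Gamma$ has a cover of size at most $B$, make the deletions from part (a) in every copy. An outbreak infects at most $2Z$ vertices of the copy where it starts. It can enter another copy only through $s$, so it infects at most $2Z^{\eps/4}$ vertices there in expectation. Thus $\chi^*\le4Z^{1+\eps/4}$.

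Now delete any set of fewer than $ZT/2$ edges. At least half of the copies lose fewer than $T$ edges. By part (b), either one of them yields a small cover, or an outbreak from $s$ has expected size at least
\[
\frac Z2\Bigl(\frac{Z^{1-\eps/4}}4-1\Bigr)\ge\frac{Z^{2-\eps/4}}{16}>n^{1/2-\eps}\cdot4Z^{1+\eps/4}.
\]
The proof of Theorem~\ref{thm:main} now applies with $T/(2b)$ in place of $T/b$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:wire}}\label{app:wire}

Let $r$ be the least integer with $p^r\le q/(4W)$, and let $K=\lfloor q/p^r\rfloor$. Then $4W\le K\le4W/p$ and $r=O(\log(2W/q))$. Let $Y$ consist of $K$ internally disjoint paths between the terminals, each with $r$ edges. A union bound gives $\prox(Y)\le Kp^r\le q$.

If $|F|\le W$, then at least $3K/4$ paths avoid $F$. The expected number $\mu$ of active ones among them satisfies $1\ge\mu\ge\frac34(q-p^r)\ge\frac9{16}q$. The paths are independent, so $\prox(Y-F)\ge1-e^{-\mu}\ge\mu/2\ge q/4$.\qed

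\section{Proof of Lemma~\ref{lem:sample}}\label{app:sample}

Fix $F$, $u$ and $r$. The variable $|\Ball_F(u,r)|/n$ lies in $[0,1]$ and has mean at least $1/n$. By the multiplicative Chernoff bound, its average over $S$ samples is off by more than a factor $2$ with probability at most $2e^{-S/(8n)}\le2e^{-2|E|}(2n)^{-8}$. Balls stop growing at radius $n-1$, so there are at most $2^{|E|}n^2$ triples to consider. A union bound completes the proof.\qed

\end{document}
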